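\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newcommand{\D}{\mathsf D}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ind}{\mathbf 1}
\numberwithin{equation}{section}
\title{Fractional heights on zero-sum subsequences\\and Davenport constants in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
For every odd prime $p$ and every integer $k\ge(6p)^{3p}$ we prove that
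\[
\D(C_p\oplus C_p\oplus C_{kp})=(k+2)p-2,
\]
as the rank-three conjecture for the Davenport constant predicts. A recent
theorem of Pop, Rad and \c{T}urca\c{s} treats the quotients $C_m^3$ with
$m\in\{2,3,4\}$. Our result treats every odd prime $m$, with an arbitrary
large cyclic kernel. The main step extends Olson's group-algebra estimate
over $\F_p^2$ to rational weights that are integral only on zero-sum
subsequences. No computer calculation is used.
\end{abstract}

\section{Introduction}

The \emph{Davenport constant} $\D(G)$ of a finite abelian group $G$ is the
smallest length that forces a sequence over $G$ to contain a nonempty
subsequence with sum zero. If $G$ has invariant factors
$1<n_1\mid\cdots\mid n_r$, then
\[
\D(G)\ \ge\ \D^*(G):=1+\sum_{i=1}^r(n_i-1),
\]
with equality for $p$-groups and for $r\le2$ \cite{Olson}. Strict
inequality occurs in rank four \cite{GS}. The intermediate case is the open
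conjecture
\begin{equation}\label{eq:conj}
\D(C_{n_1}\oplus C_{n_2}\oplus C_{n_3})=n_1+n_2+n_3-2
\qquad(1<n_1\mid n_2\mid n_3).
\end{equation}
Pop, Rad and \c{T}urca\c{s} \cite[Corollary~C]{PRT} proved that
\begin{equation}\label{eq:PRT}
\D(C_{m\ell^a}\oplus C_{m\ell^b}\oplus C_{m\ell^c})=m(\ell^a+\ell^b+\ell^c)-2
\end{equation}
for $m\in\{2,3,4\}$, primes $\ell\nmid m$ and $0\le a\le b\le c$. Their
method needs a separate finite input for each $m$, which for $m=3,4$ comes
from an enumeration. Gao, Geroldinger, Wang and Zeng \cite{GGWZ} then proved
\eqref{eq:conj} when $n_1=n_2=n_3$ is sufficiently large. Neither theorem
applies to $C_p\oplus C_p\oplus C_{kp}$ for a prime $p\ge5$. We settle these
groups for all such $p$ once $k$ exceeds an explicit bound.

\paragraph{The inductive method.}
Suppose that $C_p^2\oplus C_{kp}$ has a zero-sum free sequence that is too
long. For large $k$, splitting it into blocks modulo $p$ lets us arrange
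that almost all terms are equal to one element $g$ of order $kp$. Modulo
$g$, the other terms form a short sequence over $\F_p^2$. Each nonempty zero
sum of that sequence lifts to one of $g,2g,\dots,hg$, and the task is to
bound its length by $2p-2+h$.

For $h<p$ this follows from Olson's theorem for $C_p^3$. For $h\ge p$,
reduction modulo $p$ forgets too much. We can still write the multiples of
$g$ as sums of weights attached to the individual terms, but these weights
are rational, and their denominators may be divisible by $p$. The usual
polynomial method does not apply to them.

\paragraph{Heights.}
Let $V=(v_1,\dots,v_n)$ be an indexed sequence. For $E\subseteq[n]$ put
$\sigma(E)=\sum_{j\in E}v_j$, and for a function $w$ on $[n]$ put
$w(E)=\sum_{j\in E}w(j)$. A \emph{zero set} is a set $E$ with
$\sigma(E)=0$. Unlike \cite{PRT}, we count the empty set as a zero set.

Let $\Zp$ be the ring of \emph{$p$-integral} rationals, those with
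denominator prime to $p$. We work in $\F_p[[\tau]]$, write $\ord$ for the
$\tau$-adic order, and put $T=1+\tau$. The binomial series defines $T^a$ for
$a\in\Zp$, and
\begin{equation}\label{eq:precision}
a-b\in p\Zp\quad\Longrightarrow\quad T^a\equiv T^b\pmod{\tau^p}.
\end{equation}
A function $w:[n]\to\Q$ is a \emph{height} on $V$ if there is a function
$w_0:[n]\to\Zp$ such that
\begin{equation}\label{eq:height}
w(E)-w_0(E)\in p\Zp\qquad\text{for every zero set }E.
\end{equation}
We call $w_0$ a \emph{companion} of $w$. The individual values $w(j)$ may
have any denominators. The signed count of the zero sets by height is
\[
F_w=\sum_{\sigma(E)=0}(-1)^{|E|}\,T^{w(E)}\in\F_p[[\tau]].
\]

\begin{theoremA}
Let $p$ be an odd prime, and let $w$ be a height on a sequence of $n$ terms
over $\F_p^2$. Then $\ord F_w\ge n-2(p-1)$.
\end{theoremA}

For $p$-integral $w$ this is Olson's estimate. In general the proof
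separates two situations. If the terms are well spread, the zero sets are
numerous enough to force $w$ to be $p$-integral. Otherwise one line carries
many terms. Then $F_w$ is a sum of products of two factors, each known
modulo $\tau^p$, and we show that each factor vanishes to sufficient order
to absorb the error in the other.

\paragraph{Large cyclic kernels.}
Theorem A supplies the bound $2p-2+h$ for every $h$, which gives our main
result.

\begin{theoremB}
Let $p$ be an odd prime and let $k\ge(6p)^{3p}$ be an integer. Then
\[
\D(C_p\oplus C_p\oplus C_{kp})=(k+2)p-2 .
\]
\end{theoremB}

No condition is imposed on the prime factors of $k$. Taking $k$ to be a
prime power extends the case $a=b=0$ of \eqref{eq:PRT} to new values of $m$.

\begin{corollaryC}
Let $m$ be an odd prime. Then \eqref{eq:PRT} holds with $a=b=0$ for every
prime $\ell$ and every $c$ with $\ell^c\ge(6m)^{3m}$.
\end{corollaryC}

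\paragraph{Earlier work and our contribution.}
The formula in Theorem B is known for all $k$ when $p=2$ \cite{vEB} and when
$p=3$ \cite{BS}. It is also classical when $p\mid k$; see
\cite[Section~4]{Schmid}. For $p\ge5$ we know of no earlier infinite family
with $p\nmid k$.

Bhowmik, Halupczok and Schlage-Puchta \cite{BHS} showed that, for a fixed
homocyclic group, equality $\D=\D^*$ after adding cyclic factors of coprime
order is a decidable question. Savchev and Chen \cite{SC14} studied the
groups $C_2^{r-1}\oplus C_{2k}$ for large $k$. Our passage to a bounded
problem is in the same spirit, and uses a standard rectification argument
of the kind found in \cite{BLR}. The signed counts go back to Olson
\cite{Olson}. The case $a=b=p$ of Lemma~\ref{lem:forms} is an algebraic form
of Peng's addition theorem \cite{Peng}, and its proof by differentiation is
akin to Monsky's use of Mason's theorem \cite{Monsky}. The new ingredient is
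Theorem~A, which solves the bounded problem for all odd primes at once.

\paragraph{Scope.}
We do not prove \eqref{eq:conj}, and Theorem B does not contain the cases
of \eqref{eq:PRT} with $b>0$. The formula should hold for every $k$; our
threshold comes from a determinant bound in Lemma~\ref{lem:rectify}. It
should also hold with $p$ replaced by any integer. Our proof needs a prime,
because Lemma~\ref{lem:forms} allows multiplicities only up to $p$.

\paragraph{Organisation.}
Section~\ref{sec:counts} collects the algebraic tools.
Section~\ref{sec:weights} applies them to weights that vanish on all zero
sets. Theorem A is proved in Section~\ref{sec:order}, and its limits are
illustrated in Section~\ref{sec:sharp}. Section~\ref{sec:davenport} deduces
Theorem B, and Section~\ref{sec:dep} lists the external inputs. Unless
stated otherwise, $p$ is an odd prime.

\section{Signed counts and frames}\label{sec:counts}

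For a finite abelian group $K$, write $X^s$ $(s\in K)$ for the basis of
$\F_p[K]$ and $I$ for its augmentation ideal. The map $s\mapsto X^s-1$ is
additive modulo $I^2$. If $K=\F_p^r$ and $P$ is a polynomial on $K$ of degree
at most $e$, then the functional $X^s\mapsto P(s)$ kills $I^{e+1}$, because
all $(e+1)$-fold differences of $P$ vanish.

\begin{lemma}\label{lem:olson}
Let $v_1,\dots,v_n\in\F_p^r$, let $a:[n]\to\Zp$, and let $P$ be a polynomial
on $\F_p^r$ of degree at most $e$. Then
\[
\ord\sum_{E\subseteq[n]}(-1)^{|E|}P(\sigma(E))\,T^{a(E)}\ \ge\ n-e .
\]
In particular, for every $s$, the sum of $(-1)^{|E|}T^{a(E)}$ over the sets
with $\sigma(E)=s$ has order at least $n-r(p-1)$.
\end{lemma}

\begin{proof}
The product $\prod_j(1-X^{v_j}T^{a(j)})$ lies in
$(I,\tau)^n=\sum_c\tau^{n-c}I^c$. Applying the $\F_p[[\tau]]$-linear
functional $X^s\mapsto P(s)$ gives the stated sum and kills the summands with
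$c>e$. The indicator of a point has degree $r(p-1)$.
\end{proof}

A \emph{frame} in a sequence over $K=\F_p^r$ is a set $J$ of $r(p-1)$
positions such that
\[
\Pi_J=\prod_{j\in J}(X^{v_j}-1)\ne0\quad\text{in }\F_p[K].
\]
The ideal $I^{r(p-1)}$ is spanned by $\sum_{s\in K}X^s$. Hence every
coefficient of $\Pi_J$ is nonzero when $J$ is a frame, and every element of
$K$ is then the sum of a subset of $J$.

For $r=1$, any $p-1$ nonzero terms form a frame. For $r=2$, choose
coordinates $v_j=(\alpha_j,\beta_j)$ and put
\[
\lambda_j=\alpha_jy+\beta_jz\in\F_p[y,z].
\]
A set $J$ of $2p-2$ positions is a frame exactly when $y^{p-1}z^{p-1}$ occurs
in $\prod_{j\in J}\lambda_j$. For instance, $p-1$ nonzero terms on a line
together with $p-1$ terms off it form a frame. All our lines pass through the
origin.

\begin{lemma}\label{lem:forms}
Let $a$ and $b$ be positive multiples of $p$. Let $f\in\F_p[y,z]$ be a
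product of $a+b-1$ nonzero linear forms, no $p+1$ of which are proportional.
Then $y^{a-1}z^{b-1}$ occurs in $f/\lambda$ for some linear factor $\lambda$
of $f$.
\end{lemma}

\begin{proof}
Up to a scalar, $f=\prod_{i=1}^t\mu_i^{m_i}$ with pairwise nonproportional
linear forms $\mu_i$ and $1\le m_i\le p$. Put $\Delta=\prod_i\mu_i$ and
$g=f/\Delta$, so that $\deg g=a+b-1-t$.

Suppose the assertion fails. The forms $\Delta/\mu_i$ are a basis of the
forms of degree $t-1$, so $y^{a-1}z^{b-1}$ occurs in no product of $g$ with
such a form. Therefore no monomial of $g$ divides $y^{a-1}z^{b-1}$, and
\[
g=y^au+z^bv ,
\]
where $u$ and $v$ are forms of degrees $b-1-t$ and $a-1-t$. A form of
negative degree is zero.

For $\partial\in\{\partial_y,\partial_z\}$ we have $\Delta\,\partial g=Rg$,
where $R=\sum_i(m_i-1)(\partial\mu_i)\Delta/\mu_i$. The operator
$L=\Delta\partial-R$ raises degrees by $t-1$. It commutes with multiplication
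by $y^a$ and $z^b$, since $p$ divides $a$ and $b$. Thus
\[
y^aL(u)+z^bL(v)=L(g)=0 .
\]
So $z^b$ divides $L(u)$, which has degree $b-2$. It follows that $L(u)=0$
and then $L(v)=0$.

If $u\ne0$, both partial derivatives of $u/g$ vanish, so $u/g$ is a $p$-th
power in $\F_p(y,z)$. The multiplicity of $\mu_i$ in $u$ is then congruent to
$m_i-1$ modulo $p$, and hence is at least $m_i-1$. This gives $g\mid u$,
although $\deg u<\deg g$. Thus $u=0$, and likewise $v=0$, which contradicts
$g\ne0$.
\end{proof}

Taking $a=b=p$ shows that $2p-1$ nonzero terms over $\F_p^2$, with at most
$p$ on each line, contain a frame.

\section{Weights that vanish on the zero sets}\label{sec:weights}

Clearing the denominators of a height produces a weight modulo $p^2$ that
vanishes on every zero set. The next three lemmas restrict such weights. The
first concerns their reduction modulo $p$.

\begin{lemma}\label{lem:first}
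Let $v_1,\dots,v_n\in K=\F_p^r$, and let $\psi:[n]\to\F_p$ satisfy
$\psi(E)=0$ for every zero set $E$. Suppose that $\sum_{j\in C}c_jv_j=0$ with
$c_j\in\F_p$, and that some frame $J$ is disjoint from $C$. Then
$\sum_{j\in C}c_j\psi(j)=0$.
\end{lemma}

\begin{proof}
Work in $\F_p[K\oplus\F_p]$, with $x_j=X^{(v_j,\psi(j))}$ and
$\Pi=\prod_{j\in J}(x_j-1)$. Define a functional $\Phi$ by
$\Phi(X^{(s,a)})=a$ if $s=0$, and $\Phi(X^{(s,a)})=0$ otherwise. By
hypothesis it kills $\prod_{j\in E}x_j$ for every $E\subseteq[n]$. Hence it
kills $\Pi\cdot(x_j-1)$ for each $j\in C$. It also kills $I^{r(p-1)+2}$,
being given by a polynomial of degree $r(p-1)+1$.

Put $e=\sum_{j\in C}c_j\psi(j)$. Since
$\sum_{j\in C}c_j(x_j-1)\equiv e\,(X^{(0,1)}-1)\pmod{I^2}$, we obtain
\[
0=e\,\Phi\bigl(\Pi\cdot(X^{(0,1)}-1)\bigr).
\]
The last factor is the coefficient of $X^0$ in $\Pi_J\in\F_p[K]$, which is
nonzero.
\end{proof}

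In particular, take at least $p+1$ nonzero terms over $\F_p$. Any two
positions are disjoint from a frame, so such a $\psi$ has the form
\begin{equation}\label{eq:linear}
\psi(j)=c\,v_j\qquad\text{for some }c\in\F_p .
\end{equation}

\begin{lemma}\label{lem:second}
Let $v_j=(\alpha_j,\beta_j)\in\F_p^2$ for $j\in[n]$. Suppose that
$\psi:[n]\to\Z/p^2\Z$ vanishes on every zero set and that
$\psi(j)\equiv\alpha_j\pmod p$ for all $j$. Then $y^{2p-1}z^{p-1}$ does not
occur in $\prod_{j\in J}\lambda_j$ for any set $J$ of $3p-2$ positions.
\end{lemma}

\begin{proof}
Identify $\F_p[C_{p^2}\oplus C_p]$ with $\F_p[y,z]/(y^{p^2},z^p)$ by
$X^{(a,b)}=(1+y)^a(1+z)^b$. Let $\Phi(f)$ be the coefficient of
$y^{2p-1}z^{p-1}$ in $(1+y)^{p-1}(1+z)^{p-1}f$. Then
\[
\Phi(X^{(a,b)})=\binom{a+p-1}{2p-1}\binom{b+p-1}{p-1}.
\]
By Lucas' theorem this vanishes unless $p$ divides both $a$ and $b$. It also
vanishes when $a=0$.

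Put $x_j=X^{(\psi(j),\beta_j)}$. If $E$ is not a zero set, the first
observation gives $\Phi(\prod_{j\in E}x_j)=0$. If $E$ is a zero set, the
second gives the same conclusion. Hence $\Phi(\prod_{j\in J}(x_j-1))=0$. The
product inside equals $\prod_{j\in J}\lambda_j$ up to terms of degree greater
than $3p-2$, so this value of $\Phi$ is the coefficient in question.
\end{proof}

\begin{lemma}\label{lem:line}
Let $v_1,\dots,v_{p+i}$ be nonzero elements of $\F_p$, where $i\ge1$, and let
$\psi:[p+i]\to\Z/p^2\Z$ be not identically zero modulo $p$. Let
$S\subseteq\F_p$ contain $0$. Suppose that for each $s\in S$, all sets $E$
with $\sigma(E)=s$ have the same value $\psi(E)$. Then $|S|\le p-1-i$.
\end{lemma}

\begin{proof}
As $0\in S$, the weight $\psi$ vanishes on all zero sets. By
\eqref{eq:linear} we may multiply it by a unit and assume that
$\psi(j)\equiv v_j\pmod p$. Put $i'=\min(i,p-1)$. In
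$\F_p[C_{p^2}]=\F_p[y]/(y^{p^2})$, with $X=1+y$, write
\[
\Pi=\prod_{j=1}^{p+i'}(X^{\psi(j)}-1)=\sum_{a=0}^{p^2-1}c_aX^a .
\]
Each $\psi(j)$ is a unit, so $\Pi$ is $y^{p+i'}$ times a unit. Since
$X^{s+pt}\equiv X^s(1+ty^p)$ modulo $y^{2p}$, we have
\[
\Pi\equiv\sum_{s=0}^{p-1}A_sX^s+y^p\sum_{s=0}^{p-1}B_sX^s\pmod{y^{2p}},
\qquad A_s=\sum_{t}c_{s+pt},\quad B_s=\sum_{t}t\,c_{s+pt}.
\]
Therefore every $A_s$ is zero, and $\sum_sB_sX^s$ is a nonzero polynomial
divisible by $(X-1)^{i'}$. This divisibility gives $\sum_sB_ss^e=0$ for
$0\le e<i'$. By the Vandermonde determinant, at least $i'+1$ of the $B_s$ are
nonzero.

If $s\in S$, at most one of the coefficients $c_{s+pt}$ is nonzero. Their sum
$A_s$ vanishes, so they all vanish and $B_s=0$. Hence $|S|\le p-1-i'$. Since
$S$ is nonempty, $i'\le p-2$, and so $i'=i$.
\end{proof}

\section{The order of vanishing}\label{sec:order}

Let $w$ be a height, with companion $w_0$, on a sequence $V$ of $n\ge3p-1$
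nonzero terms over $\F_p^2$. Choose a line $\mathcal L$ containing as many
terms as possible. Let $A$ be the set of positions on $\mathcal L$, and let
$B$ be the set of the other positions. The following two propositions cover
all possibilities.

\begin{proposition}\label{prop:spread}
If $|A|\le p$ or $|B|\ge2p$, then every $w(j)$ is $p$-integral.
\end{proposition}

\begin{proof}
Otherwise let $\nu\ge1$ be least such that $p^\nu w$ is $p$-integral, and let
$\psi$ be the reduction of $p^\nu(w-w_0)$ modulo $p^2$. By \eqref{eq:height},
$\psi$ vanishes on every zero set. By the choice of $\nu$, it is not
identically zero modulo $p$.

We first show that any set $C=\{a,b,j\}$ with $a\in A$ and $b\in B$ is
disjoint from a frame. If $|A|\le p$, its complement has at least
$3p-4\ge2p-1$ positions, with at most $p$ on each line, and
Lemma~\ref{lem:forms} applies. If $|A|\ge p+1$, then $|B|\ge2p$, and the
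complement contains $p-1$ positions from each of $A$ and $B$.

Fix $a\in A$ and $b\in B$. Every $v_j$ is a linear combination of $v_a$ and
$v_b$, so Lemma~\ref{lem:first} gives a nonzero linear functional $\alpha$ on
$\F_p^2$ with $\psi(j)\equiv\alpha(v_j)\pmod p$ for all $j$. Take $\alpha$ as
the first coordinate. To contradict Lemma~\ref{lem:second}, we find $3p-2$
positions for which $y^{2p-1}z^{p-1}$ occurs in the product of the
$\lambda_j$.

\emph{Case 1: $|A|\le p$.} Apply Lemma~\ref{lem:forms}, with exponents $2p$
and $p$, to any $3p-1$ positions.

\emph{Case 2: $|A|\ge p+1$ and $\alpha$ vanishes on $\mathcal L$.} The forms
$\lambda_j$ with $j\in A$ are multiples of $z$, and those with $j\in B$
involve $y$. Take $p-1$ positions from $A$ and $2p-1$ from $B$.

\emph{Case 3: $|A|\ge p+1$ and $\alpha$ does not vanish on $\mathcal L$.}
Choose the second coordinate to vanish on $\mathcal L$. Any $p$ positions
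from $A$ then contribute a nonzero multiple of $y^p$, so it suffices to find
a frame among the remaining positions. If no line contains more than $p$
terms of $B$, Lemma~\ref{lem:forms} gives a frame inside $B$. Otherwise some
line $\mathcal L'$ contains more than $p$ terms of $B$. It contains at most
$|A|$ terms, so the number of remaining positions off $\mathcal L'$ is at
least
\[
(|A|-p)+|B|-|A|\ge p .
\]
Take $p-1$ of these and $p-1$ positions on $\mathcal L'$.
\end{proof}

\begin{proposition}\label{prop:line}
If $|A|\ge p+1$ and $|B|\le2p-1$, then $\ord F_w\ge n-2(p-1)$.
\end{proposition}

\begin{proof}
Write $|A|=p+i$ and $|B|=p+j$. Thus $i\ge1$ and $j\le p-1$, where $j$ may be
negative. The required order is $i+j+2$.

\emph{Choice of companion.} If $w$ is $p$-integral on $A$, we may assume that
$w_0=w$ on $A$. Indeed, by \eqref{eq:linear} the reduction of $w-w_0$ modulo
$p$ is given on $A$ by a linear functional on $\mathcal L$. Extend this
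functional to $\F_p^2$ and add integer lifts of its values to $w_0$. Then
replace the resulting values on $A$ by those of $w$, which are congruent to
them modulo $p$. Both changes preserve \eqref{eq:height}.

\emph{Factorisation.} Put $\delta=w-w_0$ and
\[
S=\{s\in\mathcal L:\ \sigma(E')=-s\text{ for some }E'\subseteq B\}.
\]
Then $0\in S$. For each $s\in S$ choose $E_s\subseteq A$ with sum $s$, which
is possible because $A$ contains a frame of $\mathcal L$. Set
$a_s=\delta(E_s)$. If $E\subseteq A$ has sum $s$ and $E'\subseteq B$ has sum
$-s$, then \eqref{eq:height}, applied to $E_s\cup E'$ and $E\cup E'$, gives
\begin{equation}\label{eq:fibres}
\delta(E')+a_s\in p\Zp,\qquad\delta(E)-a_s\in p\Zp .
\end{equation}
We may therefore define
\[
f_s=\sum_{\substack{E\subseteq A\\\sigma(E)=s}}(-1)^{|E|}T^{w(E)-a_s},
\qquad
g_s=\sum_{\substack{E'\subseteq B\\\sigma(E')=-s}}(-1)^{|E'|}T^{w(E')+a_s}.
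\]
Let $f_s^0$ and $g_s^0$ be the same sums with exponents $w_0(E)$ and
$w_0(E')$. By \eqref{eq:precision} and \eqref{eq:fibres},
$f_s\equiv f_s^0$ and $g_s\equiv g_s^0$ modulo $\tau^p$. Moreover,
$F_w=\sum_{s\in S}f_sg_s$ and $F_{w_0}=\sum_{s\in S}f_s^0g_s^0$, whence
\begin{equation}\label{eq:errors}
F_w=F_{w_0}+\sum_{s\in S}f_s^0\,(g_s-g_s^0)+\sum_{s\in S}(f_s-f_s^0)\,g_s .
\end{equation}

\emph{The first two terms.} Lemma~\ref{lem:olson} gives
$\ord F_{w_0}\ge i+j+2$. Applied on the line $\mathcal L$, it gives
$\ord f_s^0\ge i+1$. The second term of \eqref{eq:errors} thus has order at
least $i+1+p\ge i+j+2$.

\emph{The third term.} If $w$ is $p$-integral on $A$, then $\delta$ vanishes
on $A$. So $f_s=f_s^0$ and the third term is zero.

Otherwise let $\nu\ge1$ be least such that $p^\nu w$ is $p$-integral on $A$.
By \eqref{eq:fibres}, the reduction of $p^\nu\delta$ modulo $p^2$ satisfies
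the hypotheses of Lemma~\ref{lem:line} on $A$. Hence
\[
|S|\le p-1-i,\qquad\text{and in particular}\quad i\le p-2 .
\]
Fix $s\in S$. Multiply the indicator of $\mathcal L$, of degree $p-1$, by a
Lagrange polynomial of degree $|S|-1$ that is $1$ at $-s$ and $0$ on the rest
of $-S$. On the subset sums of $B$, this product is the indicator of $-s$.
Lemma~\ref{lem:olson}, applied to $B$, now gives
\[
\ord g_s^0\ge(p+j)-(p-1)-(|S|-1)\ge i+j+2-p .
\]
Since $i+j+2-p<p$ and $g_s\equiv g_s^0\pmod{\tau^p}$, the same bound holds
for $g_s$. The third term therefore has order at least $i+j+2$.
\end{proof}

\begin{proof}[Proof of Theorem~A]
If $v_j=0$, then $w(j)\in\Zp$, and deleting this position removes a factor
$1-T^{w(j)}$ of order at least one from $F_w$. So we may assume that all
terms are nonzero. If $n\le3p-2$, the required order is at most $p$. In that
case the congruence $F_w\equiv F_{w_0}\pmod{\tau^p}$ and
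Lemma~\ref{lem:olson} suffice. If $n\ge3p-1$, either
Proposition~\ref{prop:line} applies, or $w$ is $p$-integral by
Proposition~\ref{prop:spread} and Lemma~\ref{lem:olson} applies to $w$
itself.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Equality holds in Theorem A for the sequence $e_1^{\,p-1}e_2^{\,p-1}0^{\,h}$
with all weights equal to one, since then $F_w=(1-T)^h$.

Condition \eqref{eq:height} cannot be weakened to integrality on the zero
sets. For $e_1^{\,p-1}e_2^{\,2p-1}$ with all weights $1/p$, the signed count
is $1-\binom{2p-1}{p}T=1-T$. Its order is one, while $n-2(p-1)=p$.

The estimate also does not hold for all elementary $p$-groups. Take seven of
the eight vectors of odd weight in $\F_2^4$, a configuration used in
\cite[Section~3]{Wang}. There are seven nonempty zero sets, each of size
four. Thus $w=1/2$ is a height with companion $0$, and $F_w=1+T^2$ has order
$2<7-4$. Correspondingly, $\D>\D^*$ for $C_2^4\oplus C_{2k}$ with any odd
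$k\ge3$; see \cite[Proposition~2.2]{GY}.

\section{Davenport constants}\label{sec:davenport}

Let $k\ge(6p)^{3p}$, put $N=kp$, and let $G=C_p^2\oplus C_N$. We use the
following theorem of Savchev and Chen \cite{SC07} and Yuan \cite{Yuan}. A
zero-sum free sequence over $C_k$ of length $b>k/2$ has the form
$(a_1\gamma,\dots,a_b\gamma)$, where $\gamma$ is a generator and the $a_i$
are positive integers with $\sum_ia_i<k$. In particular, at most $k-1-b$ of
its terms differ from $\gamma$.

\begin{lemma}\label{lem:heavy}
Suppose that $G$ has a zero-sum free sequence of length $N+2p-2$. Then it has
one of the same length in which some element $g$ of order $N$ occurs at least
$N-2p^4$ times.
\end{lemma}

\begin{proof}
Let $U$ be the given sequence. Call $p$ terms in the same coset of $pG$ a
\emph{block}. There are $p^3$ cosets, so $U$ contains $k-p^3$ disjoint
blocks. The sums of any such family form a zero-sum free sequence over
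$pG\simeq C_k$. Hence all but at most $p^3-1$ of them equal one generator of
$pG$. Fix a family, let $\gamma$ be its generator, and call its blocks with
sum $\gamma$ \emph{typical}. There are at least $k-2p^3$ typical blocks.

We claim that some typical block consists of $p$ equal terms. Suppose not.
Choose $p^3$ disjoint pairs of typical blocks, the two blocks of each pair
lying in the same coset. In each pair, interchange two unequal terms, one
from each block. The new family has at least $2p^3$ sums different from
$\gamma$, and at least $k-4p^3\ge p^3$ sums equal to $\gamma$. No value is
then taken by all but $p^3-1$ of its sums, a contradiction.

Let $g^p$ be such a block, so that $pg=\gamma$. Replace every typical block
by $p$ copies of $g$. The new sequence is still zero-sum free. Indeed, any
nonempty selection of these copies has the same sum as a nonempty selection
in $U$, made of whole typical blocks and part or all of the block $g^p$.

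Now $g$ occurs at least $p(k-2p^3)>k$ times, so its order exceeds $k$. Since
$pg$ has order $k$, the order of $g$ is $N$.
\end{proof}

\begin{lemma}\label{lem:rectify}
Suppose that $G$ has a zero-sum free sequence of length $N+2p-2$. Then there
are a sequence of some length $n$ over $\F_p^2$ and a height $w$ on it such
that
\[
w(E)\in\{1,\dots,n-2p+1\}\qquad\text{for every nonempty zero set }E,
\]
and $n\ge2p-1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:heavy}, we may take the sequence to consist of $N-1-h$
copies of $g$ and $2p-1+h$ further terms, where $0\le h<2p^4$. An element of
maximal order generates a direct summand, so
$G\simeq\F_p^2\oplus\langle g\rangle$. Write the further terms as
$(v_j,\eta_jg)$ with $\eta_j\in\Z$.

Let $E$ be a nonempty zero set of $(v_j)$. The copies of $g$ cannot complete
it to a zero sum, so $\sum_{j\in E}\eta_j$ is congruent modulo $N$ to a
unique integer $H(E)\in[1,h]$. Put $H(\varnothing)=0$. Since $2h<N$, the
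function $H$ is additive on disjoint zero sets.

\emph{Step 1: shortening.} For a set $J$ of positions, let $h(J)$ be the
maximum of $H$ on the zero sets contained in $J$. Choose $J$ minimal under
inclusion subject to
\begin{equation}\label{eq:excess}
|J|\ge h(J)+2p-1 .
\end{equation}
Such a set exists, because the set of all positions satisfies
\eqref{eq:excess}. We claim that every nonempty zero set $E\subseteq J$
satisfies
\begin{equation}\label{eq:defect}
1\le|E|-H(E)\le2p-1 .
\end{equation}
For the lower bound, minimality and additivity give
\[
|J|-|E|\le h(J\setminus E)+2p-2\le h(J)-H(E)+2p-2\le|J|-1-H(E).
\]
For the upper bound, additivity gives $h(E)=H(E)$. Applying minimality to $E$
with one position removed yields $|E|-1\le H(E)+2p-2$.

Put $n=|J|$, and suppose that $n\ge6p-4$. Apply Olson's value
$\D(C_p^3)=3p-2$ to two disjoint sets of $3p-2$ terms
$(v_j,\,1-\eta_j\bmod p)$ with $j\in J$. This gives two disjoint nonempty
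zero sets, on each of which $|E|-H(E)$ is divisible by $p$, and so is at
least $p$. Their union violates \eqref{eq:defect}. Therefore
\[
2p-1\le n\le6p-5,\qquad h(J)\le n-2p+1<4p .
\]

\emph{Step 2: linearising $H$.} Choose zero sets
$E_1,\dots,E_\rho\subseteq J$ whose incidence vectors form a basis of the
rational span of the incidence vectors of all zero sets in $J$. Choose
$w:J\to\Q$ with $w(E_i)=H(E_i)$ for every $i$. For any nonempty zero set
$E\subseteq J$, Cramer's rule gives a relation
\[
c_0\ind_E=\sum_{i=1}^\rho c_i\ind_{E_i},\qquad c_0\ne0,
\]
whose coefficients are determinants of $0/1$ matrices of size $\rho\le n$. By
Hadamard's inequality, $|c_i|\le n^{n/2}$. The integer
$c_0H(E)-\sum_ic_iH(E_i)$ is divisible by $N$, and its absolute value is at
most
\[
(n+1)\,n^{n/2}\cdot4p<(6p)^{3p}<N .
\]
It is therefore zero, so $w(E)=H(E)$. Since $p\mid N$, the function
$w_0(j)=\eta_j$ is a companion of $w$. The sequence $(v_j)_{j\in J}$ and the
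height $w$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~B]
We have $\D(G)\ge\D^*(G)=N+2p-2$. If the inequality were strict,
Lemma~\ref{lem:rectify} would apply. The resulting $F_w$ would be a
polynomial in $T$ with constant term $1$ and degree at most $n-2p+1$. By
Theorem~A it would be divisible by $(T-1)^{n-2p+2}$, which is impossible.
\end{proof}

Corollary C is the case $p=m$, $k=\ell^c$ of Theorem~B.

\section{Dependencies}\label{sec:dep}

Theorem A is proved in full above. Theorem B uses two further published
results: Olson's value $\D(C_p^3)=3p-2$, and the theorem of Savchev, Chen and
Yuan stated in Section~\ref{sec:davenport}. The theorems of \cite{PRT} and
\cite{GGWZ} are not used. The proofs have not been formalised.

\begin{thebibliography}{99}\small
\bibitem{BHS} G.~Bhowmik, I.~Halupczok and J.-C.~Schlage-Puchta,
\emph{Inductive methods and zero-sum free sequences}, Integers 9 (2009).
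\bibitem{BS} G.~Bhowmik and J.-C.~Schlage-Puchta, \emph{Davenport's constant
for groups of the form $\Z_3\oplus\Z_3\oplus\Z_{3d}$}, CRM Proc. Lecture
Notes 43 (2007), 307--326.
\bibitem{BLR} Y.~Bilu, V.~F.~Lev and I.~Z.~Ruzsa, \emph{Rectification
principles in additive number theory}, Discrete Comput. Geom. 19 (1998).
\bibitem{vEB} P.~van Emde Boas, \emph{A combinatorial problem on finite
abelian groups II}, Report ZW-1969-007, Mathematical Centre, Amsterdam, 1969.
\bibitem{GGWZ} W.~Gao, A.~Geroldinger, G.~Wang and X.~Zeng, \emph{A disproof
of the van Emde Boas--Kruyswijk conjecture on the Davenport constant},
arXiv:2611.24775.
\bibitem{GS} A.~Geroldinger and R.~Schneider, \emph{On Davenport's constant},
J. Combin. Theory Ser. A 61 (1992).
\bibitem{GY} A.~Geroldinger and W.~Yang, \emph{On a classical zero-sum
invariant}, arXiv:2608.19090.
\bibitem{Monsky} P.~Monsky, \emph{Mason's theorem and syzygy gaps},
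J. Algebra 303 (2006).
\bibitem{Olson} J.~E.~Olson, \emph{A combinatorial problem on finite abelian
groups I, II}, J. Number Theory 1 (1969).
\bibitem{Peng} C.~Peng, \emph{Addition theorems in elementary abelian groups
I}, J. Number Theory 27 (1987).
\bibitem{PRT} C.~G.~Pop, G.~C.~Rad and G.~C.~\c{T}urca\c{s}, \emph{Integral
zero-sum incidence identities and Davenport constants in rank three},
arXiv:2611.20197.
\bibitem{SC07} S.~Savchev and F.~Chen, \emph{Long zero-free sequences in
finite cyclic groups}, Discrete Math. 307 (2007).
\bibitem{SC14} S.~Savchev and F.~Chen, \emph{Long minimal zero-sum sequences
in the groups $C_2^{r-1}\oplus C_{2k}$}, Integers 14 (2014).
\bibitem{Schmid} W.~A.~Schmid, \emph{The inverse problem associated to the
Davenport constant for $C_2\oplus C_2\oplus C_{2n}$, and applications to the
arithmetical characterization of class groups}, Electron. J. Combin. 18
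(2011).
\bibitem{Wang} G.~Wang, \emph{Disproving conjectures on the Davenport and
Narkiewicz constants}, arXiv:2609.29878.
\bibitem{Yuan} P.~Yuan, \emph{On the index of minimal zero-sum sequences over
finite cyclic groups}, J. Combin. Theory Ser. A 114 (2007).
\end{thebibliography}
\end{document}
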